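\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nrm}[1]{\lVert#1\rVert}
\newcommand{\Len}{\operatorname{Len}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\Solve}{\operatorname{Solve}}
\newcommand{\Attempt}{\operatorname{Attempt}}
\newcommand{\Main}{\operatorname{SolveByRank}}
\newcommand{\T}{{\mathsf T}}

\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\title{Solving polynomial differential equations\\
in time polynomial in their tensor-train rank}
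\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the bit complexity of solving $y'=p(y)$ on an arbitrarily long interval
$[0,t]$, where $p$ is a vector of polynomials. The known general bounds are
polynomial in the pseudo-length of the solution curve, which grows at least linearly
with $t$. We show that the length can be replaced by a \emph{rank}: the dimension
needed to approximate, at each dyadic scale, all the pieces of the solution and of
its variational equations. This is the rank of the quantized tensor train format.

We give a deterministic algorithm which computes $y$ on $[0,t]$ with $n$ guaranteed
bits, without any prior information on the solution. For fixed degree, its running
time is polynomial in the rank, in $n$, in the size of the input (which includes the
dimension and $\log t$), and in the logarithms of the norm and of the condition
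number of the solution. This contains the bound by the length, and it is
exponentially better for wide classes of stiff, oscillatory and quasi-periodic
solutions. For Hamiltonian systems, outside a set of initial values of exponentially
small measure, only the rank of the solution itself matters.
\end{abstract}

\section{Introduction}

This paper is about the cost of computing, with accuracy $2^{-n}$, the solution of
the polynomial initial-value problem (PIVP)
\begin{equation}\label{eq:pivp}
y'(u)=p(y(u)),\qquad y(0)=y_0\in\R^d,\qquad u\in[0,t],
\end{equation}
when $p$, $y_0$, $t$ and $n$ are all inputs. Let $k=\max(2,\deg p)$ and let
$\Sigma p$ be the sum of the absolute values of the coefficients of $p$. Pouly and
Gra\c{c}a \cite{PG16} proved that, in fixed dimension, the cost is polynomial in $n$,
in the size of the data and in the pseudo-length
\[
\Len=\Sigma p\int_0^t\max(1,|y_1(u)|,\dots,|y_d(u)|)^k\,du .
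\]
Their aim was to find the right parameter for this problem, and they observed that
$\Len$ overestimates the difficulty of simple examples. Indeed
$\Len\geqslant t\,\Sigma p$, which is exponential in the number of digits of $t$ and
of the coefficients, however regular the solution is. On the other hand, PIVPs
simulate Turing machines \cite{BGP17}, so one cannot expect a shortcut for every
solution. We ask which solutions can be computed much faster than by following the
curve, and whether a single algorithm can find the shortcut by itself.

\subsection{Why the rank?}

Cut $[0,t]$ into $2^j$ equal intervals, and translate the $2^j$ pieces of a function
to the origin. The rank of the function is the dimension of a linear space which
approximates all these pieces, maximized over $j$. The function $\sin(\lambda u)$ has
rank at most $2$ and $e^{-\lambda u}$ has rank $1$, whatever $\lambda$ and $t$ are.
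A spline has rank at most the number of its coefficients. Ranks at worst add under
sums and multiply under products. Hence one parameter accounts for smoothness,
boundary layers, fast oscillations and their combinations.

Functions of small rank have short descriptions, called quantized tensor trains
\cite{Ose10,Kho11}. A train writes the value at time $u$ as a product of small
matrices, one for each binary digit of $u$.

\subsection{A note on compression}

That a short description of $y$ exists does not tell us how to find it. We cannot
interpolate it from values of $y$, since computing a single late value is the problem
to be solved. We can try to minimize the residual of \eqref{eq:pivp} over all trains.
This problem is nonconvex for two reasons: the equation is nonlinear, and trains of a
given size do not form a linear space. We remove the two obstacles separately.

First, suppose that the unknown ranges over a linear space of functions. Take any
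candidate, and stop at the first time when its accumulated residual reaches the
tolerance. Up to this time the candidate is close to the solution, so the equation is
almost linear there. As a result, the gradient of the \emph{truncated} residual
separates the candidate from all good candidates, and the ellipsoid method applies.

Second, we learn the linear spaces during the computation. On each dyadic interval we
look for the solution in the span of the pieces of the same length that we have
stored. If this fails, we solve the two halves and store the result. Every failure
reveals a new direction, so the rank limits the number of failures at each scale.

A stored piece starts from a slightly wrong value, so it lies on a neighbouring
trajectory. This is why our parameter also counts the solutions of the variational
equation.

\subsection{Contributions}

Our main result is Theorem~\ref{th:main}. Let $S$ be the size of $(p,t)$ in binary,
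let $Y=\max_{[0,t]}|y|$, and let $\kappa$ be the largest factor by which an
infinitesimal perturbation is amplified along $y$. Put
\begin{equation}\label{eq:b}
b=n+k+\log_2\!\big(d\,\kappa\,(2+t\,\Sigma p)(2+Y)^k\big).
\end{equation}
Let $\rho(m)$ be the rank, at accuracy $2^{-m}$, of $y$ together with its variational
equations (Definition~\ref{def:rank}). We give a deterministic algorithm with the
following properties.
\begin{itemize}
\item It computes $y$ on the whole of $[0,t]$ with accuracy $2^{-n}$, in time
\[
\big(S+b+\rho(m)\big)^{O(k)},\qquad m=O(b^3).
\]
\item It is not given $Y$, $\kappa$ or $\rho$. When it stops, it has verified that
the solution exists and that the error bound holds.
\item If $p$ is Hamiltonian, then $\rho$ can be replaced by the rank of $y$ alone,
except for a set of initial values of density at most $2^{-n}$
(Theorem~\ref{th:ham}). For fixed degree, the time is then polynomial in $S$, $b$ and
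the size of the \emph{smallest} tensor train which describes $y$ to $O(b^3)$ bits.
\item It recovers the bound by the length (Corollary~\ref{cor:length}).
\item In fixed dimension, its cost is polylogarithmic in the norm of a stiff or
oscillatory linear part, with no condition on resonances
(Corollary~\ref{cor:semilinear}). Its cost is polylogarithmic in $t$ on KAM tori and
in the basins of hyperbolic sinks and cycles (Corollary~\ref{cor:long}).
\end{itemize}

\subsection{Related work}

The bound of \cite{PG16} was extended to real inputs in \cite{Pou16}. Related
parameterized bounds for analytic right-hand sides are given in \cite{KST18}. These
algorithms advance by Taylor steps, and their bounds grow at least linearly with $t$.
Numerical analysis has dedicated methods for stiff problems \cite{HW96}, for
oscillatory problems \cite{HLW06} and for invariant tori \cite{HCFLM16}. Each of them
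relies on a structure which is known beforehand. Our corollaries illustrate that one
algorithm handles all these structures without being told about them.

Rank bounds for many classes of functions are known, see \cite{Kho11,AN20,Lin23}.
Dolgov, Khoromskij and Oseledets \cite{DKO12} solved linear parabolic problems with
the time variable in the quantized format. This approach has recently been applied to
nonlinear equations \cite{AMK25,Ped25,Rap26}. These solvers combine fixed-point or
Newton iterations with alternating optimization, and their logarithmic cost is
observed in experiments. As reported in \cite{Rap26}, the iterations may stagnate
when the initial guess is poor. Causality is used in \cite{Ina25} to stabilize such a
solver, by extending the time interval gradually. To our knowledge, no solver for
general nonlinear equations was proved to run in time polynomial in the rank and in
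$\log t$.

Some ingredients come from elsewhere. A dyadic recursion which reuses stored blocks
appears in Gosper's algorithm for cellular automata \cite{Gos84}, where blocks must
repeat exactly. Bounding the number of failures by a rank is the principle behind the
learning of multiplicity automata \cite{BBBKV00}. The determinant argument that makes
this count robust is standard in online regression, see \cite{APS11}. As in
\cite{PG16}, we first design an algorithm with a hint, then search for the hint.

\begin{example}[Coupled anharmonic oscillators]
Consider the Hamiltonian $\frac12(v_1^2+v_2^2)+\frac14(q_1^4+q_2^4)+\epsilon q_1^2q_2^2$,
where $\epsilon$ is a small fixed rational number. By Kolmogorov's theorem, a set of
initial values of positive measure lies on invariant tori. For these initial values,
both the length and the pseudo-length of the curve grow linearly with $t$. At time
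$t=2^n$, the bound of \cite{PG16} is therefore exponential in $n$. Our algorithm takes
time polynomial in $n$, although it is given neither the torus nor its frequencies.
\end{example}

\section{Preliminaries}

\subsection{Notations and basic facts}

We write $|\cdot|$ for the Euclidean norm and the associated operator norms, and
$|\cdot|_F$ for the Frobenius norm. For a function on an interval, $\nrm{\cdot}$ is
the $L^2$ norm and $\nrm{\cdot}_\infty$ is the uniform norm. We write $\int g$ for
the function $u\mapsto\int_0^ug$. If $U$ and $V$ are spaces of functions, $UV$ is the
span of the products. If $f$ is a vector of polynomials of degree at most $k$ and
$M\geqslant1$, then
\begin{equation}\label{eq:poly}
|f(\zeta)|\leqslant\Sigma f\,M^k,\quad
|Df(\zeta)|\leqslant k\,\Sigma f\,M^{k-1},\quad
|D^2f(\zeta)|\leqslant k^2\,\Sigma f\,M^{k}
\qquad(|\zeta|\leqslant M).
\end{equation}
If $g$ is a vector of polynomials of degree less than $\omega$ on an interval of
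length one, its Legendre expansion gives
\begin{equation}\label{eq:inverse}
\nrm{g}_\infty\leqslant\omega\nrm{g}.
\end{equation}

\subsection{Complexity model}

We count steps of a Turing machine. The time $t>0$ and the coefficients of $p$ are
rational. The polynomial $p$ is given as a list of monomials, and $S$ is the total
size of $p$ and $t$. The point $y_0$ is real and is given by an oracle for its dyadic
approximations, as in \cite{Ko91}. Constants in $O(\cdot)$ are absolute, except that
they may depend on quantities declared to be fixed.

We use the central-cut ellipsoid method in the following form.

\begin{theorem}[Ellipsoid method, {\cite[Theorem 3.2.1 and its proof]{GLS88}}]\label{th:ellipsoid}
There is an algorithm which, given a dimension $l$ and rationals $R>1>\varepsilon>0$,
proposes points $c\in\Q^l$ one at a time, each of which is answered by a nonzero
rational linear form $g$. When it stops, the set of points $\tilde c$ such that
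$|\tilde c|\leqslant R$ and $g(\tilde c-c)\leqslant0$ for all the pairs $(c,g)$
contains no ball of radius $\varepsilon$. The number and the sizes of the proposed
points are polynomial in $l$ and the sizes of $R$ and $\varepsilon$. The running time
is polynomial in these quantities and the sizes of the answers.
\end{theorem}

\subsection{Condition number and rank}

Assume that $y$ exists on $[0,t]$. Let $\Phi(u,s)$ be the propagator of the
variational equation, defined by $\partial_u\Phi(u,s)=Dp(y(u))\Phi(u,s)$ and
$\Phi(s,s)=I$. The \emph{condition number} and the \emph{Gramian} are
\[
\kappa=\max_{0\leqslant s\leqslant u\leqslant t}|\Phi(u,s)|,\qquad
G(u)=\frac1t\int_0^u\Phi(u,s)\Phi(u,s)^\T ds .
\]
We have $|G|\leqslant\kappa^2$, and $G$ solves the Lyapunov form of the variational
equation:
\[
G'=Dp(y)G+G\,Dp(y)^\T+I/t,\qquad G(0)=0 .
\]
The Gramian will only serve to verify the result.

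A \emph{dyadic interval of order $j$} is one of the $2^j$ intervals
$[s,s+h]\subseteq[0,t]$ with $h=2^{-j}t$ and $s\in h\Z$. The \emph{profile} of a
function $g$ on this interval is the function $v\mapsto g(s+v)$ on $[0,h]$.

\begin{definition}[Rank of a PIVP]\label{def:rank}
The rank $\rho(m)$ is the least $r\geqslant1$ with the following property. For each
$0\leqslant j\leqslant m$ there is a space $U_j$ of bounded measurable real functions,
of dimension at most $r$, such that on every dyadic interval $[s,s+h]$ of order $j$,
the profile of every entry of $y$, $\Phi(\cdot,s)$ and $G$ is at uniform distance less
than $2^{-m}$ from $U_j$. The rank $r_y(m)$ is defined in the same way using only the
entries of $y$.
\end{definition}

Both ranks are finite and nondecreasing in $m$. Replacing $(p,t)$ by $(tp,1)$ changes
neither the ranks nor $b$.

\subsection{Tensor trains}

For functions $g_0,g_1$ on $[0,h]$, the concatenation $g_0\frown g_1$ is equal to
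$g_0(u)$ on $[0,h)$ and to $g_1(u-h)$ on $[h,2h]$. A \emph{train} of depth $j$
consists of a vector $w_0$ of rational polynomials on $[0,1]$ and of rational matrices
$A_i,B_i$, which define
\[
w_i=(A_iw_{i-1})\frown(B_iw_{i-1})\quad\text{on }[0,2^i],\qquad 1\leqslant i\leqslant j .
\]
Together with one more rational matrix $C$, it represents the function $Cw_j$. Its
size is the total number of bits of these data, all written densely.

Suppose that a train approximates $y$ with uniform error less than $2^{-m}$, after
rescaling time. At each order, its profiles are either combinations of the entries of
one $w_i$ or polynomials of degree at most $\deg w_0$. So its size is at least
$r_y(m)$.

The following facts are standard.

\begin{lemma}[Arithmetic of trains]\label{lem:train}
Given trains of the same depth, one can compute trains for their sum and for the
products of their entries, in time polynomial in the product of their sizes. Given a
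train for $g$, one can compute in polynomial time a train for $\int g$, and the exact
value of $g$ at a rational point.
\end{lemma}

\begin{proof}
Sums use direct sums of the matrices, and products use Kronecker products. The value
at $u$ is the product of the matrices selected by the binary digits of $u$, applied to
a value of $w_0$. Finally, $W_i=\int w_i$ satisfies
\[
W_i=(A_iW_{i-1})\frown\big(B_iW_{i-1}+A_iW_{i-1}(2^{i-1})\big),
\]
so the vectors $(W_i,1)$ form a train. Every number computed is a sum of at most
exponentially many products of polynomially many factors, with a common denominator of
polynomial size. Hence it has polynomial size.
\end{proof}

\section{The generic fitting method}\label{sec:fit}

In this section we solve a differential equation inside a given linear space of
functions. All parameters are derived from the degree bound $k\geqslant2$ and from one
integer hint $L\geqslant\max(k,30)$:
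\begin{equation}\label{eq:param}
N=2^L,\qquad Q=N^{10k},\qquad \eta=Q^{-8(L+1)},\qquad
\omega=\log_2\frac1\eta,\qquad \tau_j=Q^{4(j+1)}\eta^2 .
\end{equation}
Thus $\omega=80kL(L+1)\leqslant N$ and $Q^4\eta^2=\tau_0<\dots<\tau_L=\eta^{3/2}$.
Initial values will be known within $\eta$, and $\tau_j$ will be the tolerance on
intervals of length $2^j$. The tolerances lie between $\eta^2$ and $\eta$, so the
error on an initial value matters to first order but not to second order.

Let $f$ be a rational polynomial vector field on $\R^D$ of degree at most $k$, with
$D\leqslant N$ and $\Sigma f\leqslant1$. The analysis uses the following hypothesis.
\begin{itemize}
\item[(H1)] The function $x$ solves $x'=f(x)$ on $[0,N]$, and $\nrm{x}_\infty\leqslant N$.
The propagator $\Psi$ of its variational equation satisfies $|\Psi(u,s)|\leqslant N$
for $s\leqslant u$. Moreover $|f|\leqslant1/4$ at all points of $\C^D$ within distance
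$2$ of the curve $x$.
\end{itemize}
By Cauchy's estimate, (H1) implies $|Df(x(u))|\leqslant1$. We write $x_s=x(s+\cdot)$.

The \emph{residual} of a function $z$ on $[0,\ell]$, where $\ell\leqslant N$, for the
initial value $a$ is
\[
R_az=z-a-\textstyle\int f(z).
\]
We call $z$ \emph{admissible} if it is measurable and $\nrm{z}_\infty\leqslant N^6$.
It need not be continuous. By \eqref{eq:poly}, the number $\Lambda=N^{7k}$ bounds $f$,
$Df$ and $D^2f$ on the ball of radius $N^6$. Also $N^6\Lambda\leqslant Q$. For
admissible $z,\tilde z$ and $e=\tilde z-z$, Taylor's formula and the Cauchy--Schwarz
inequality therefore give
\begin{align}
\nrm{R_a\tilde z-R_az}&\leqslant Q\nrm{e},\label{eq:lip}\\
\nrm{R_a\tilde z-R_az-\big(e-\textstyle\int Df(z)e\big)}&\leqslant Q\nrm{e}^2 .\label{eq:second}
\end{align}

\begin{lemma}[Dependency on the residual]\label{lem:stab}
Assume (H1). Let $[s,s+\ell]\subseteq[0,N]$ and $|a-x(s)|\leqslant\eta$. Let
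$z,\tilde z$ be admissible on $[0,\ell]$, with
$\nrm{R_az},\nrm{R_a\tilde z}\leqslant\eta$. Then
\[
\nrm{z-x_s}\leqslant N^3\big(|a-x(s)|+\nrm{R_az}\big),\qquad
\nrm{z-\tilde z}\leqslant Q\nrm{R_az-R_a\tilde z}.
\]
\end{lemma}

\begin{proof}
Let $J=Df(x_s)$ and $e=z-\tilde z$. Then $e-\int Je=g$, where
\[
g=R_az-R_a\tilde z+\textstyle\int\big(f(z)-f(\tilde z)-Je\big).
\]
Variation of constants gives $e(u)=g(u)+\int_0^u\Psi(s+u,s+v)J(v)g(v)\,dv$, so
$\nrm{e}\leqslant2N^2\nrm{g}$. We also have
$|f(z)-f(\tilde z)-Je|\leqslant\Lambda(|z-x_s|+|\tilde z-x_s|)|e|$. Hence
\begin{equation}\label{eq:boot}
\nrm{z-\tilde z}\leqslant2N^2\nrm{R_az-R_a\tilde z}
+Q\big(\nrm{z-x_s}+\nrm{\tilde z-x_s}\big)\nrm{z-\tilde z}.
\end{equation}
This holds for any two admissible functions, and on every subinterval $[0,u]$.

Apply it first to $z$ and $x_s$, noting that $R_ax_s$ is the constant $x(s)-a$. Put
$\gamma=|a-x(s)|+\nrm{R_az}\leqslant2\eta$ and $\varphi(u)=\nrm{z-x_s}_{L^2(0,u)}$. We
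get $\varphi\leqslant2N^{5/2}\gamma+Q\varphi^2$. So $\varphi(u)\leqslant1/(4Q)$ implies
$\varphi(u)\leqslant N^3\gamma<1/(4Q)$. Since $\varphi$ is continuous and
$\varphi(0)=0$, the first claim follows. It also applies to $\tilde z$. The last term
of \eqref{eq:boot} is then at most $\frac12\nrm{z-\tilde z}$, which gives the second
claim.
\end{proof}

Let $w$ be a vector of functions on $[0,2^j]$, given by a train.
Algorithm~\ref{alg:fit} looks for a matrix $C$ such that $Cw$ has a small residual.
Matrices are regarded as points of a Euclidean space, with norm $|\cdot|_F$.

\begin{algorithm}[ht]
\caption{$\Fit(w,a,\tau)$}\label{alg:fit}
\begin{algorithmic}[1]
\For{each matrix $C$ proposed by the ellipsoid method with $R=N^2$, $\varepsilon=\tau/Q^2$}
  \If{$|C|_F>N^2$}
    \State answer with the form $H\mapsto\operatorname{tr}(C^\T H)$
  \Else
    \State let $z=Cw$ and $E(u)=\int_0^u|R_az|^2$
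    \State \textbf{if} $E(2^j)\leqslant\tau^2$ \textbf{then return} $z$
    \State find by bisection a dyadic number $u^*$ with $\tau^2<E(u^*)\leqslant4\tau^2$
    \State let $g(H)=\big\langle R_az,\;Hw-\int Df(z)Hw\big\rangle_{L^2(0,u^*)}$
    \State \textbf{if} $g=0$ \textbf{then return} $\bot$ \textbf{else} answer with $g$
  \EndIf
\EndFor
\State \Return $\bot$
\end{algorithmic}
\end{algorithm}

All these quantities are computed exactly, by Lemma~\ref{lem:train}. The bisection
maintains $E(u_-)\leqslant\tau^2<E(u_+)$ and stops when $E(u_+)\leqslant4\tau^2$. It
terminates because $E$ is continuous. If $\Fit$ returns a function $z=Cw$, then
$|C|_F\leqslant N^2$ and $\nrm{R_az}\leqslant\tau$, without any hypothesis.

\begin{lemma}[Fitting succeeds whenever it can]\label{lem:fit}
Assume (H1). Let $[s,s+2^j]\subseteq[0,N]$, $|a-x(s)|\leqslant\eta$,
$\nrm{w}_\infty\leqslant N^4$ and $\tau=\tau_j$. If some real matrix $C^*$ satisfies
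\[
|C^*|_F\leqslant N^2-1,\qquad\nrm{R_a(C^*w)}\leqslant\tau/4,
\]
then $\Fit(w,a,\tau)\neq\bot$. Whether or not $C^*$ exists, the running time is
$(\sigma+L)^{O(k)}$, where $\sigma$ is the total size of $f$, $w$ and $a$.
\end{lemma}

\begin{proof}
Let $|\tilde C-C^*|_F\leqslant\tau/Q^2$ and $\tilde z=\tilde Cw$. Then
$|\tilde C|_F\leqslant N^2$, so $\tilde z$ is admissible. By \eqref{eq:lip},
$\nrm{R_a\tilde z}\leqslant\tau/4+N^{9/2}\tau/Q\leqslant\tau/2$. We claim that every
form computed for a proposal $C$ is negative at $\tilde C-C$. Then $g$ is never zero,
and by Theorem~\ref{th:ellipsoid} the loop cannot run to its end. So a function is
returned.

The claim is clear if $|C|_F>N^2$. Otherwise $z=Cw$ is admissible. Take all norms on
$[0,u^*]$, and put $\nu=\nrm{R_az}\in(\tau,2\tau]$. Lemma~\ref{lem:stab} applies on
this interval and gives $\nrm{\tilde z-z}\leqslant3Q\tau$. By \eqref{eq:second},
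\[
(\tilde z-z)-\textstyle\int Df(z)(\tilde z-z)=R_a\tilde z-R_az+\delta,
\qquad\nrm{\delta}\leqslant9Q^3\tau^2\leqslant\tau/4 .
\]
Taking the inner product with $R_az$, we obtain
\[
g(\tilde C-C)\leqslant\nu\,\frac\tau2-\nu^2+\nu\,\frac\tau4<0 .
\]

For the running time, note that $|R_az|\leqslant Q$ pointwise. So $E$ is
$Q^2$-Lipschitz, and the bisection takes $O(\omega)$ steps. The function $f(z)$ is a
linear image of the $k$-th tensor power of $(1,z)$. Hence each value of $E$ and each
coefficient of $g$ costs $(\sigma+L)^{O(k)}$, by Lemma~\ref{lem:train}.
Theorem~\ref{th:ellipsoid} bounds the number and the sizes of the proposals.
\end{proof}

\section{The adaptive algorithm}

We keep the notations of Section~\ref{sec:fit}. For each level $0\leqslant j\leqslant L$,
the algorithm maintains a \emph{dictionary} $w_j$, which is a vector of scalar functions
on $[0,2^j]$. The dictionary $w_0=(1,u,\dots,u^{\omega-1})$ never changes. The others
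initially contain only the zero function. All recursive calls of
Algorithm~\ref{alg:solve} share the same dictionaries.

\begin{algorithm}[ht]
\caption{$\Solve(j,a)$}\label{alg:solve}
\begin{algorithmic}[1]
\State $z:=\Fit(w_j,a,\tau_j)$
\State \textbf{if} $z\neq\bot$ \textbf{then return} $z$
\State \textbf{if} $j=0$ \textbf{then} abort the whole run
\State $z_0:=\Solve(j-1,a)$
\State $a':=a+\int_0^{2^{j-1}}f(z_0)$, with entries rounded to multiples of $\eta^2/N$
\State $z_1:=\Solve(j-1,a')$
\State append the $D$ entries of $z:=z_0\frown z_1$ to $w_j$
\State \Return $z$
\end{algorithmic}
\end{algorithm}

A returned function is stored as $Cw_j$, where $C$ either comes from $\Fit$ or selects
the appended entries. When a dictionary grows, earlier matrices are padded with zeros.
In this way $w_0,\dots,w_j$ always form a train, whose pieces have degree less than
$\omega$. We say that a call \emph{splits} if it reaches line~4.

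In a call that splits, $R_az$ is the concatenation of $R_az_0$ and of $R_{a'}z_1$ plus
the rounding error on $a'$. This error is at most $\eta^2$. By induction on $j$, and
without any hypothesis, every returned function satisfies
\begin{equation}\label{eq:res}
\nrm{R_az}\leqslant\tau_j,\qquad\text{and}\qquad
\nrm{R_az}\leqslant2\tau_{j-1}+\sqrt N\eta^2\leqslant3\tau_{j-1}\quad\text{if the call splits.}
\end{equation}

We attach an interval $[s,s+2^j]$ to each call. The first call $\Solve(L,a_0)$ has
$[0,N]$, and a call that splits passes its two halves to its two subcalls.

\begin{lemma}[The run stays near the solution]\label{lem:inv}
Assume (H1) and $|a_0-x(0)|\leqslant\eta^2$. Then $\Solve(L,a_0)$ does not abort. In
every call, $|a-x(s)|\leqslant\eta$ and the returned function is admissible. At all
times, $w_j$ has at most $N^2$ entries and $\nrm{w_j}_\infty\leqslant N^4$.
\end{lemma}

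\begin{proof}
There are at most $N/2$ calls at each level $j\geqslant1$, which bounds the number of
entries. We prove the following by induction along the run.
\begin{itemize}
\item[(i)] A call at level $j$ satisfies $|a-x(s)|\leqslant\varepsilon_j$, where
$\varepsilon_j=Q^{L-j}\eta^{3/2}\leqslant\eta$.
\item[(ii)] Every dictionary entry is bounded by $2N^2$.
\end{itemize}
Property (ii) gives $\nrm{w_j}_\infty\leqslant N^4$. So the functions returned by
$\Fit$, and their concatenations, are admissible.

Property (i) holds for the first call, and passes from a call to its first subcall.
For the second subcall, Lemma~\ref{lem:stab} and \eqref{eq:res} give
\begin{align*}
|a'-x(s+2^{j-1})|&\leqslant\eta^2+\varepsilon_j+\sqrt N\Lambda\nrm{z_0-x_s}\\
&\leqslant2\varepsilon_j+N^4\Lambda(\varepsilon_j+\tau_{j-1})
\leqslant Q\varepsilon_j=\varepsilon_{j-1}.
\end{align*}
An appended function satisfies $\nrm{z-x_s}\leqslant2N^3\eta\leqslant1$, by the same
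lemma. Its $L^2$ norm on each unit interval is thus at most $N+1$, and (ii) follows
from \eqref{eq:inverse}.

It remains to see that $\Fit$ succeeds at level $0$. We have $|f|\leqslant1/4$ on the
complex ball of radius $1$ around $a$. So the solution starting from $a$ is holomorphic
for $|u|<4$ and stays in this ball. Its Taylor coefficient of index $i\geqslant1$ has
norm at most $4^{-i}$. Its Taylor polynomial of degree less than $\omega$ is therefore
$C^*w_0$ with $|C^*|_F\leqslant N+2$, and has error at most
$2\cdot4^{-\omega}=2\eta^2$ on $[0,1]$. By \eqref{eq:lip} the residual is at most
$2Q\eta^2\leqslant\tau_0/4$, and Lemma~\ref{lem:fit} applies.
\end{proof}

The recursion tree could have $N$ leaves. We now show that it is small under a rank
hypothesis.
\begin{itemize}
\item[(H2)] For each $1\leqslant j\leqslant L$ there is a space
$V_j\subseteq L^2(0,2^j)$ of dimension at most $r$ with the following property. For
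every multiple $s$ of $2^j$ in $[0,N)$, each entry of $x_s$ and of
$\eta\Psi(s+\cdot,s)$ is at uniform distance at most $Q\eta^2$ from $V_j$.
\end{itemize}
The spaces $V_j$ are unknown to the algorithm.

\begin{lemma}[Few calls split]\label{lem:count}
Assume (H1), (H2) and $|a_0-x(0)|\leqslant\eta^2$. Then at most $4r\omega$ calls split
at each level.
\end{lemma}

\begin{proof}
Fix $j\geqslant1$ and put $\theta=5Q\tau_{j-1}$.

We first show that every entry of $w_j$ is within $\theta$ of $V_j$ in $L^2$. Let $z$
be appended by a call with initial value $a$ on $[s,s+2^j]$. Consider the first-order
approximation
\[
\xi=x_s+\Psi(s+\cdot,s)\,(a-x(s)).
\]
The difference $e=\xi-x_s$ satisfies $e-\int Df(x_s)e=a-x(s)=-R_ax_s$. So
\eqref{eq:second} gives
$\nrm{R_a\xi}\leqslant Q\nrm{e}^2\leqslant QN^3\eta^2\leqslant\tau_0$. By
Lemma~\ref{lem:stab} and \eqref{eq:res}, $\nrm{z-\xi}\leqslant4Q\tau_{j-1}$. Since
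$|a-x(s)|\leqslant\eta$, hypothesis (H2) puts each entry of $\xi$ within
$\sqrt N(D+1)Q\eta^2\leqslant\tau_0$ of $V_j$ in $L^2$. This proves the assertion.

Let $\pi$ be the orthogonal projection onto $V_j$. Let $w_{j,i}$ be the current entries
of $w_j$, and let $v_i=\pi w_{j,i}$. Define a positive operator on $V_j$ by
\[
\Gamma=\theta^2I+\sum_i\langle v_i,\cdot\rangle\,v_i .
\]
Consider a call at level $j$ which splits, and take $\Gamma$ at the beginning of this
call. The subcalls do not change $w_j$. We claim that the appended function $z$ has an
entry $\zeta$ with $\langle\pi\zeta,\Gamma^{-1}\pi\zeta\rangle>1$.

Suppose not. For an entry $\zeta$, put $c_i=\langle v_i,\Gamma^{-1}\pi\zeta\rangle$ and
$h=\theta\,\Gamma^{-1}\pi\zeta$. Then
\[
\pi\zeta=\sum_ic_iv_i+\theta h,\qquad
\sum_ic_i^2+\nrm{h}^2=\langle\pi\zeta,\Gamma^{-1}\pi\zeta\rangle\leqslant1 .
\]
There are at most $N^2$ indices, so $\sum_i|c_i|\leqslant N$. By the first part,
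$\nrm{\zeta-\sum_ic_iw_{j,i}}\leqslant(N+2)\theta$. The $D$ vectors $(c_i)$ obtained
in this way are the rows of a matrix $C^*$ with $|C^*|_F\leqslant\sqrt D$ and
$\nrm{C^*w_j-z}\leqslant N^2\theta$. By \eqref{eq:lip} and \eqref{eq:res},
\[
\nrm{R_a(C^*w_j)}\leqslant3\tau_{j-1}+QN^2\theta\leqslant Q^3\tau_{j-1}\leqslant\tau_j/4 .
\]
By Lemma~\ref{lem:fit} the call would not have split. This proves the claim.

Adding $\langle v,\cdot\rangle v$ to $\Gamma$ multiplies its determinant by
$1+\langle v,\Gamma^{-1}v\rangle$. Hence each split at level $j$ at least doubles
$\det(\Gamma/\theta^2)$, which is initially $1$. On the other hand,
$\sum_i\nrm{v_i}^2\leqslant\nrm{w_j}^2\leqslant N^9$. So at all times
\[
\det(\Gamma/\theta^2)\leqslant(1+N^9/\theta^2)^r\leqslant\eta^{-4r}=2^{4r\omega}.\qedhere
\]
\end{proof}

\begin{lemma}[Complexity of $\Solve$]\label{lem:cost}
Under the assumptions of Lemma~\ref{lem:count}, $\Solve(L,a_0)$ runs in time
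$(\sigma+L+r)^{O(k)}$, where $\sigma$ is the size of $f$ and $a_0$.
\end{lemma}

\begin{proof}
There are at most $1+8r\omega L$ calls. Each dictionary has at most $\omega+4r\omega D$
entries. Every stored coefficient is $0$, $1$ or an entry of a matrix proposed by the
ellipsoid method. By Theorem~\ref{th:ellipsoid}, its size is polynomial in $r$, $D$ and
$\omega$, independently of the coefficients stored earlier. The vectors $a'$ have size
$O(D\omega)$, because they are rounded and have norm at most $N+1$. Since
$\omega=O(L^3)$, all trains have size polynomial in $\sigma+L+r$. We conclude with
Lemmas~\ref{lem:train} and~\ref{lem:fit}.
\end{proof}

If an upper bound on $b$ is known, Lemmas~\ref{lem:stab} and~\ref{lem:cost} can be
applied directly to $f=tp/N$, and the Gramian is not needed. Without such a bound we
must be able to recognize a correct result, and a small residual is not enough. We
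therefore compute $G$ together with $y$, and use it as a certificate of stability.

\begin{lemma}[A posteriori error bound]\label{lem:cert}
Let $Q\geqslant\max(d,16)$ and $\mu\leqslant Q^{-6}$. Let $z:[0,1]\to\R^d$ and
$Z:[0,1]\to\R^{d\times d}$ be bounded and measurable, with $Z$ symmetric and
$|Z|\leqslant Q$. Assume that $|Dp|,|D^2p|\leqslant Q$ on the ball of radius
$\nrm{z}_\infty+1$. Assume also that
\[
R_1=z-y_0-\textstyle\int p(z)\qquad\text{and}\qquad
R_2=Z-\int\big(Dp(z)Z+Z\,Dp(z)^\T+I\big)
\]
are bounded by $\mu$. Then $y$ exists on $[0,1]$ and $\nrm{y-z}_\infty\leqslant Q^3\mu$.
\end{lemma}

\begin{proof}
The functions $e=y-z+R_1$ and $\bar Z=Z-R_2$ are absolutely continuous and vanish at
$0$. Consider an interval $[0,T]\subseteq[0,1]$ on which $y$ exists and
$|e|\leqslant Q^{-3}$. There $|y-z|\leqslant2Q^{-3}$. Put
$K=\int_0^1Dp(z+\lambda(y-z))\,d\lambda$. Then $|K|\leqslant Q$ and
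$|K-Dp(z)|\leqslant2Q^{-2}$. Almost everywhere,
\[
e'=Ke-KR_1,\qquad\bar Z'=K\bar Z+\bar ZK^\T+I+\Delta+\Delta^\T,
\]
where $\Delta=(Dp(z)-K)Z+KR_2$. We have $|\Delta|\leqslant2/Q+Q\mu\leqslant1/4$. Let
$\Theta$ be the propagator of $K$. In the order of symmetric matrices,
\[
\bar Z(u)=\int_0^u\Theta(u,v)\big(I+\Delta(v)+\Delta(v)^\T\big)\Theta(u,v)^\T dv
\;\succeq\;\frac12\int_0^u\Theta(u,v)\Theta(u,v)^\T dv .
\]
Taking traces gives $\int_0^u|\Theta(u,v)|^2dv\leqslant2d(Q+\mu)\leqslant4Q^2$.
Therefore
\[
|e(u)|\leqslant\int_0^u|\Theta(u,v)|\,|K(v)|\,|R_1(v)|\,dv\leqslant2Q^2\mu<Q^{-3}.
\]
By continuity, this bound holds on the part of $[0,1]$ where $y$ exists. So $y$ stays
bounded and exists on all of $[0,1]$, and $|y-z|\leqslant2Q^2\mu+\mu\leqslant Q^3\mu$.
\end{proof}

We can now describe the complete algorithm. It begins by replacing $(p,t)$ by $(tp,1)$,
so assume that $t=1$. For a hint $L$, let $D=d+d^2$ and
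\begin{equation}\label{eq:aug}
f(y,X)=\frac1N\Big(p(y),\;Dp(y)X+X\,Dp(y)^\T+\eta I\Big).
\end{equation}
This field has degree at most $k$. Its solution from $(y_0,0)$ is
$x(u)=\big(y(u/N),\,\eta G(u/N)\big)$. The factor $\eta$ makes the dependence of the
second component on the first negligible in (H2).

\begin{algorithm}[ht]
\caption{$\Attempt(L)$}\label{alg:attempt}
\begin{algorithmic}[1]
\State define the parameters by \eqref{eq:param} and $f$ by \eqref{eq:aug}
\State \textbf{if} $L<\max(k,n,30)$ or $D>N$ or $\Sigma f>1$ \textbf{then return} $\bot$
\State read a dyadic vector $\tilde y_0$ with $|\tilde y_0-y_0|\leqslant\eta^2$
\State $(z,X):=\Solve(L,(\tilde y_0,0))$, with new dictionaries; \textbf{return} $\bot$ if it aborts
\State $Z:=(X+X^\T)/(2\eta)$
\State \textbf{if} $\int_0^N(|z|^2+|Z|_F^2)>N^4$ \textbf{then return} $\bot$
\State \Return $z$, rescaled to $[0,1]$
\end{algorithmic}
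\end{algorithm}

The algorithm $\Main$ works in rounds $i=1,2,\dots$ In round $i$, it runs $\Attempt(L)$
for at most $2^i$ steps, for each $L\leqslant2^i$. It returns the first result other
than $\bot$.

\begin{theorem}[Complexity and correctness of $\Main$]\label{th:main}
The algorithm $\Main(p,y_0,t,n)$ stops if and only if the solution $y$ of
\eqref{eq:pivp} exists on $[0,t]$. It then returns a train which, rescaled to $[0,t]$,
is within $2^{-n}$ of $y$ at every point. Its running time is
\[
\big(S+b+\rho(m)\big)^{O(k)},\qquad m=O(b^3),
\]
where $b$ is defined by \eqref{eq:b}. In particular, $y(t)$ can be computed with
accuracy $2^{-n}$ within this time.
\end{theorem}

\begin{proof}
We first show that any result of $\Attempt(L)$ is correct, whatever $L$ is. By
\eqref{eq:res}, the residual of $(z,X)$ has $L^2$ norm at most $\eta^{3/2}$. On each
unit interval it is a polynomial of degree less than $k\omega\leqslant N^2$. By
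\eqref{eq:inverse} it is bounded by $N^2\eta^{3/2}$. Now rescale time to $[0,1]$. Then
$R_1$ is the first component of this residual plus $\tilde y_0-y_0$, and $\eta R_2$ is
the symmetric part of its second component. So $R_1$ and $R_2$ are bounded by
$\mu=Q\eta^{1/2}=Q^{-4L-3}$. The test in line~6 and \eqref{eq:inverse} give
$|z|,|Z|\leqslant N^3$. Since $\Sigma p\leqslant N\,\Sigma f\leqslant N$, the required
bounds on $Dp$ and $D^2p$ follow from \eqref{eq:poly}. By Lemma~\ref{lem:cert}, $y$
exists and the error is at most $Q^{-4L}\leqslant2^{-n}$.

Now assume that $y$ exists. Let $L=\lceil cb\rceil$ for a large absolute constant $c$.
We check (H1) and (H2) for the field \eqref{eq:aug}. We have
$\Sigma f\leqslant2^{O(b)}/N$ and $\nrm{x}_\infty\leqslant Y+1$. So the test in line~2
is passed, and \eqref{eq:poly} gives $|f|\leqslant\Sigma f\,(Y+3)^k\leqslant1/4$ within
distance $2$ of the curve. In the time variable of $[0,1]$, the propagator $\Psi(u,s)$
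is block triangular. Its diagonal blocks are
\[
\delta y\mapsto\Phi(u,s)\,\delta y,\qquad
\delta X\mapsto\Phi(u,s)\,\delta X\,\Phi(u,s)^\T .
\]
Writing $\delta J(v)=D^2p(y(v))[\Phi(v,s)\,\delta y]$, its off-diagonal block is
\[
\delta y\mapsto\eta\int_s^u\Phi(u,v)\big(\delta J(v)G(v)+G(v)\,\delta J(v)^\T\big)\Phi(u,v)^\T dv .
\]
This block has norm at most $2^{O(b)}\eta$. Hence $|\Psi|\leqslant N$, and (H1) holds.

Let $m=2\omega=O(b^3)$, so that $2^{-m}=\eta^2$ and $m\geqslant L$. Let $U$ be the
space of Definition~\ref{def:rank} for the order $L-j$, rescaled to $[0,2^j]$. Put
$V_j=U+UU$. The entries of $x_s$, and those of the two diagonal blocks of $\eta\Psi$,
are within $Q\eta^2$ of $V_j$. The entries of the off-diagonal block of $\eta\Psi$ are
within $2^{O(b)}\eta^2\leqslant Q\eta^2$ of zero. So (H2) holds with
$r=\rho(m)+\rho(m)^2$.

By Lemmas~\ref{lem:inv} and~\ref{lem:cost}, line~4 returns a function in time
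$(S+b+\rho(m))^{O(k)}$. By Lemma~\ref{lem:stab}, this function is within
$2N^3\eta^{3/2}\leqslant\eta$ of $x$ in $L^2(0,N)$. Thus $(z,Z)$ is within $1$ of the
rescaled pair $(y,G)$, whose $L^2$ norm is at most $2^{O(b)}\sqrt N$. So the test in
line~6 is passed, and $\Attempt(L)$ succeeds. The rounds of $\Main$ only cause a
polynomial overhead.
\end{proof}

\section{Bounds on the rank}

\subsection{Hamiltonian systems}

The field $p$ is Hamiltonian if $p=\mathbb J\nabla H$, where $H$ is a polynomial and
$\mathbb J$ is the standard symplectic matrix. For these systems, the variational
equations increase the rank at most polynomially, except for rare initial values.

\begin{theorem}[The rank of the solution suffices]\label{th:ham}
Let $p$ be Hamiltonian. For all $t$ and $n$ there is a Borel set
$\mathcal E\subseteq\R^d$, which meets every translate of $[0,1]^d$ in measure at most
$2^{-n}$, with the following property. If $y_0\notin\mathcal E$ and $y$ exists on
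$[0,t]$, then $\Main$ runs in time
\[
\big(S+b+r_y(m)\big)^{O(k)},\qquad m=O(b^3).
\]
\end{theorem}

\begin{proof}
Let $F=\Phi(\cdot,0)$. Define $r_1(m)$ as in Definition~\ref{def:rank}, using the
entries of $y$ and $F$. We bound $\rho$ in terms of $r_1$, and then $r_1$ in terms of
$r_y$.

The matrix $F$ is symplectic, so $F^{-1}=\mathbb J^{-1}F^\T\mathbb J$. The entries of
$F^{-1}$ are thus entries of $F$, up to sign. On a dyadic interval starting at $s$ we
have $\Phi(u,s)=F(u)F(s)^{-1}$ and
\[
G(u)=F(u)\Big(C_s+\frac1t\int_s^uF(v)^{-1}\big(F(v)^{-1}\big)^\T dv\Big)F(u)^\T,
\]
where $C_s$ is constant and $|C_s|\leqslant\kappa^2$. Suppose that a space $U$
approximates the profiles of $y$ and $F$ within $\delta\leqslant1$. Then
$U+UU+UU\int(UU)$ approximates the profiles of $y$, $\Phi(\cdot,s)$ and $G$ within
$2^{O(b)}\delta$. Hence
\begin{equation}\label{eq:r1}
\rho(m)\leqslant3\,r_1\big(m+O(b)\big)^4 .
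\end{equation}

Let $y^a$ be the solution starting from $a$, and write $r_a=r_{y^a}$. Put $r_a=\infty$
if $y^a$ does not exist on $[0,t]$. Let $e_1,\dots,e_d$ be the standard basis, and
define
\[
\mathcal E_{m,i}=\big\{a:\ r_{a+he_i}(5m)>r_a(5m)
\text{ for all $h$ with }2^{-3m}\leqslant|h|\leqslant2^{-2m}\big\}.
\]
The sets $\{a:r_a(5m)\leqslant r\}$ are open, by continuous dependence on $a$. So are
arbitrary unions of their translates, and it follows that $\mathcal E_{m,i}$ is Borel.
Two points of $\mathcal E_{m,i}$ on a line parallel to $e_i$ cannot be at a distance
in $[2^{-3m},2^{-2m}]$, since each would have a larger rank than the other. Hence
$\mathcal E_{m,i}$ meets every segment of length $2^{-2m}$ of such a line in a set of
diameter at most $2^{-3m}$. By Fubini's theorem, its measure in a translate of
$[0,1]^d$ is at most $2^{-m}$. Let $\mathcal E$ be the union of the $\mathcal E_{m,i}$
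over all $i$ and all integers $m\geqslant n+1+\log_2d$. It satisfies the stated bound
on the measure.

Let $y_0\notin\mathcal E$, and let $m\geqslant cb$ for a large constant $c$. For each
$i$ there is an $h$ with $2^{-3m}\leqslant|h|\leqslant2^{-2m}$ such that
$\tilde y=y^{y_0+he_i}$ exists on $[0,t]$ and $r_{\tilde y}(5m)\leqslant r_y(5m)$. The
difference $\delta y=\tilde y-y$ satisfies
\[
\delta y(u)=hF(u)e_i+\int_0^u\Phi(u,v)\big(p(\tilde y)-p(y)-Dp(y)\,\delta y\big)(v)\,dv .
\]
As long as $|\delta y|\leqslant2\kappa|h|$, the integral is at most
$2^{O(b)}h^2<\kappa|h|$, by \eqref{eq:poly}. By continuity this holds on all of
$[0,t]$. So $Fe_i$ is within $2^{O(b)-2m}$ of $(\tilde y-y)/h$. The profiles of this
quotient are within $2\cdot2^{-5m}\cdot2^{3m}$ of the sum of the spaces which
approximate $y$ and $\tilde y$. The total error is less than $2^{-m}$. Therefore
$r_1(m)\leqslant(d+1)\,r_y(5m)$. We conclude with \eqref{eq:r1} and
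Theorem~\ref{th:main}.
\end{proof}

\subsection{Length, stiffness and fast oscillations}

Let $U$ be a translation-invariant space of continuous real functions on $\R$. We say
that $U$ \emph{covers} a closed interval $\mathcal I\subseteq[0,t]$ with $m$ bits if
the following functions are at uniform distance less than $2^{-m}$ from $U$: the
entries of $y$ and $G$ on $\mathcal I$ and, for every $s$, the entries of
$\Phi(\cdot,s)$ on $\mathcal I\cap[s,t]$. A complex space may be used instead, since
taking real and imaginary parts at most doubles the dimension.

\begin{lemma}[Piecewise approximation]\label{lem:pieces}
If $[0,t]$ is cut into $P$ intervals, each covered by $U$ with $m$ bits, then
$\rho(m)\leqslant P\dim U$.
\end{lemma}

\begin{proof}
Fix an order, and let $h$ be the length of its dyadic intervals. Each of the $P-1$
cutting points is interior to at most one dyadic interval, say at offset $v_i$. The
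space $U+\sum_i\mathbf 1_{[v_i,h]}U$ approximates all the profiles.
\end{proof}

\begin{lemma}[Expansion around a linear part]\label{lem:local}
Let $p(y)=Ay+q(y)$, where $|e^{uA}|\leqslant M$ for $u\in[0,t]$ and $A$ has $\nu$
distinct nonzero eigenvalues. For every $m$ there is a space $U$ of dimension
$\big(dk(m+b+\log M)\big)^{O(\nu+1)}$ which covers with $m$ bits every interval
$\mathcal I\subseteq[0,t]$ whose length satisfies
\begin{equation}\label{eq:step}
|\mathcal I|\;k\,\Sigma q\,(2M)^k\alpha^{k-1}\leqslant\tfrac14,\qquad
\alpha=\max\big(1,\max_{\mathcal I}|y|\big).
\end{equation}
\end{lemma}

\begin{proof}
Subintervals inherit \eqref{eq:step}. So it suffices to approximate
$\mathbf x=(y,\Phi(\cdot,s),G,1)$ on $\mathcal I$ when $s\leqslant\min\mathcal I$.
Place the origin of time at $\min\mathcal I$. Then
$\mathbf x'=\mathcal A\mathbf x+\mathcal F(\mathbf x)$, where the polynomial
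$\mathcal F$ has degree at most $k$ and collects the terms which involve $q$. The
matrix $\mathcal A$ has size $d'=2d^2+d+1$. Its eigenvalues are sums of at most two
eigenvalues of $A$.

For a complex number $\zeta$ with $|\zeta|\leqslant2$, replace $q$ by $\zeta q$ and
keep the initial value. By variation of constants, \eqref{eq:poly} and
\eqref{eq:step}, the first component of the new solution $\mathbf x_\zeta$ stays below
$2M\alpha$ on $\mathcal I$. By Gronwall's inequality, its propagator is bounded by
$Me^{1/4}$. Hence $\mathbf x_\zeta$ is holomorphic in $\zeta$ and bounded by
$M^22^{O(b)}$. Its Taylor series $\sum_i\zeta^i\mathbf x_i$, truncated at order
$m+O(b+\log M)$, has error less than $2^{-m}$ at $\zeta=1$.

Let $E_l$ be the span of the functions $u^ae^{\lambda u}$, where $a\leqslant ld'$ and
$\lambda$ is a sum of at most $l$ eigenvalues of $\mathcal A$. This space is
translation-invariant, and its dimension is at most $(ld'+1)(2l+1)^\nu$. We have
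$E_lE_{l'}\subseteq E_{l+l'}$, and convolution with an entry of $e^{u\mathcal A}$ maps
$E_l$ into $E_{l+1}$. The entries of $\mathbf x_0$ lie in $E_1$. For $i\geqslant1$,
$\mathbf x_i$ is the convolution of $e^{u\mathcal A}$ with a combination of products
of at most $k$ entries of earlier coefficients, whose indices add up to $i-1$. By
induction, the entries of $\mathbf x_i$ lie in $E_{ki+1}$. So we can take $U=E_l$ with
$l=O(k(m+b+\log M))$.
\end{proof}

\begin{corollary}[The length bounds the rank]\label{cor:length}
Let $\Int=\Sigma p\int_0^t\max(1,|y(u)|)^{k-1}du$. For fixed $k$, $\Main$ runs in time
polynomial in $S$, $n$, $\log(2+|y_0|)$ and $\Int$. For arbitrary $k$, the problem
\eqref{eq:pivp} can be solved in time polynomial in $(k+1)^d$, $S$, $n$,
$\log(2+|y_0|)$ and $\Len$.
\end{corollary}

\begin{proof}
Let $\beta=\max(1,|y|)$. Almost everywhere,
$|(\ln\beta)'|\leqslant\Sigma p\,\beta^{k-1}$. So $Y\leqslant\beta(0)e^{\Int}$. Also
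$\kappa\leqslant e^{k\Int}$ and $t\,\Sigma p\leqslant\Int$, which bounds $b$. Cut
$[0,t]$ into at most $1+8k2^k\Int$ intervals, each contributing at most $1/(8k2^k)$ to
$\Int$. On each of them $\beta^{k-1}$ varies by a factor at most $2$, so
\eqref{eq:step} holds with $A=0$ and $M=1$. Lemmas~\ref{lem:pieces}
and~\ref{lem:local}, with $\nu=0$, and Theorem~\ref{th:main} give the first claim.

For the second claim, the monomials in $y$ of degree at most $k$ satisfy a quadratic
system of dimension at most $(k+1)^d$. Its quantity $\Int$ is at most
$(k+1)^{O(d)}\Len$. Apply the first claim to this system.
\end{proof}

The second claim is the polynomial bound of \cite{PG16} in terms of the length. The
next corollary shows that the linear part of the equation does not have to be paid for.

\begin{corollary}[Stiff and highly oscillatory systems]\label{cor:semilinear}
In the setting of Lemma~\ref{lem:local}, fix $k$ and $\nu$. Then $\Main$ runs in time
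polynomial in $S$, $n$, $\log(M(2+Y))$ and $t\,\Sigma q\,M^k\max(1,Y)^{k-1}$.
\end{corollary}

\begin{proof}
Gronwall's inequality gives
$\kappa\leqslant M\exp\big(kMt\,\Sigma q\max(1,Y)^{k-1}\big)$, and
$\log(2+t\,\Sigma p)=O(S)$. Cut $[0,t]$ into equal intervals which satisfy
\eqref{eq:step}. Then apply Lemmas~\ref{lem:pieces} and~\ref{lem:local} and
Theorem~\ref{th:main}.
\end{proof}

For instance, if $A+A^\T\preceq0$ then $M=1$. In fixed dimension, $A$ then enters the
bound only through $Y$ and through the number of digits of its entries.

\subsection{Long times}

An invariant torus of a Hamiltonian system is a \emph{Kolmogorov torus} if it is the
set $\{\iota=0\}$ in real-analytic symplectic coordinates
$(\vartheta,\iota)\in\mathbb T^{d/2}\times\R^{d/2}$, defined near the torus, in which
$H=H_0+\langle\Omega,\iota\rangle+O(|\iota|^2)$. This includes the tori given by
Kolmogorov's theorem and the regular compact tori of analytic integrable systems.

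\begin{corollary}[Exponentially long times]\label{cor:long}
Fix $p$ and $y_0$, and assume one of the following:
\begin{itemize}
\item[(a)] $p$ is Hamiltonian and $y_0$ lies on a Kolmogorov torus;
\item[(b)] $y_0$ lies in the basin of a hyperbolic attracting equilibrium or periodic
orbit.
\end{itemize}
Then $\Main$ runs in time polynomial in $n$ and the number of digits of $t$.
\end{corollary}

\begin{proof}
(a) On the torus, $\vartheta(u)=\vartheta(0)+\Omega u$. The variational equation reads
$\delta\iota'=0$, $\delta\vartheta'=\partial_\iota^2H(\vartheta(u),0)\,\delta\iota$.
Thus $Y=O(1)$ and $\kappa=O(1+t)$. The coordinate map, its derivative and
$\partial_\iota^2H$ are analytic on the torus. Truncate their Fourier series at order
$l=O(m+\log(2+t))$. This approximates the entries of $y$ and $\Phi(\cdot,0)$ on
$[0,t]$, with error less than $2^{-m}$, in the span of the functions
\[
u^ae^{\mathrm i\langle\mathbf l,\Omega\rangle u},\qquad
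a\in\{0,1\},\quad\mathbf l\in\Z^{d/2},\quad|\mathbf l|\leqslant2l .
\]
Small divisors affect the coefficients but not this span, which is
translation-invariant. So $r_1(m)=O(l^{d/2})$. Inequality \eqref{eq:r1}, which holds
for every initial value, and Theorem~\ref{th:main} conclude.

(b) There is a periodic or constant solution $\gamma$ with
$y(u)-\gamma(u)=O(e^{-cu})$ for some $c>0$. Its propagator $\Phi_\gamma(u,s)$ is
bounded for $s\leqslant u$. By variation of constants and Gronwall's inequality,
$\kappa=O(1)$ and $\Phi(u,s)-\Phi_\gamma(u,s)=O(e^{-cs})$. Take $u_0=c'm$ for a large
constant $c'$. Before time $u_0$, Lemma~\ref{lem:local} with $A=0$ applies on $O(m)$
intervals.

After time $u_0$, up to an error $2^{-m-1}$, we may replace $y$ by $\gamma$. We may
also replace $(\Phi(\cdot,s),G,1/t)$ by a solution, bounded by $O(1)$ up to time $t$,
of the periodic linear system
\[
X'=Dp(\gamma)X,\qquad Z'=Dp(\gamma)Z+Z\,Dp(\gamma)^\T+\lambda I,\qquad\lambda'=0 .
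\]
By Floquet's theorem this solution is $\Pi(u)e^{uB}v$, where $B$ is a fixed matrix and
$\Pi$ is a fixed analytic, periodic and invertible matrix function. In particular
$e^{uB}v=O(1)$ on the interval considered. Truncating the Fourier series of $\gamma$
and $\Pi$ at order $O(m)$ covers $[u_0,t]$ by a space of dimension $O(m)$. We apply
Lemma~\ref{lem:pieces} to the sum of the two spaces. So $\rho(m)$ is polynomial in $m$,
uniformly in $t$, and Theorem~\ref{th:main} concludes.
\end{proof}

\section{Conclusion and future work}

We have shown that a polynomial differential equation of fixed degree can be solved,
with guaranteed accuracy and no prior information, in time polynomial in its rank. The
time horizon, the coefficients, the norm of the solution and its condition number enter
only through their logarithms. The bound by the length is a special case.

Several questions remain. For general systems, our parameter includes the variational
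equations. We have removed them only for Hamiltonian systems, outside a small
exceptional set, and we do not know whether the rank of $y$ alone always suffices.
Next, the rank is taken at $O(b^3)$ bits, and one would like $O(b)$ bits. The rank also
depends on the parametrization of time, so an algorithm which finds a good
reparametrization would cover more solutions. Finally, the exponents that come from the
ellipsoid method are large, and we make no claim of practical efficiency.

\begin{thebibliography}{99}

\bibitem{APS11} Y.~Abbasi-Yadkori, D.~P\'al, C.~Szepesv\'ari.
Improved algorithms for linear stochastic bandits.
\emph{Advances in Neural Information Processing Systems} 24, 2011.

\bibitem{AN20} M.~Ali, A.~Nouy.
Approximation theory of tree tensor networks: tensorized univariate functions, Part II.
arXiv:2007.00128, 2020.

\bibitem{AMK25} L.~Arenstein, M.~Mikkelsen, M.~Kastoryano.
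Fast and flexible quantum-inspired differential equation solvers with data integration.
arXiv:2505.17046, 2025.

\bibitem{BBBKV00} A.~Beimel, F.~Bergadano, N.~H. Bshouty, E.~Kushilevitz, S.~Varricchio.
Learning functions represented as multiplicity automata.
\emph{J. ACM} 47(3):506--530, 2000.

\bibitem{BGP17} O.~Bournez, D.~S. Gra\c{c}a, A.~Pouly.
Polynomial time corresponds to solutions of polynomial ordinary differential equations
of polynomial length. \emph{J. ACM} 64(6), article 38, 2017.

\bibitem{DKO12} S.~V. Dolgov, B.~N. Khoromskij, I.~V. Oseledets.
Fast solution of parabolic problems in the tensor train/quantized tensor train format
with initial application to the Fokker--Planck equation.
\emph{SIAM J. Sci. Comput.} 34(6):A3016--A3038, 2012.

\bibitem{Gos84} R.~W. Gosper.
Exploiting regularities in large cellular spaces. \emph{Physica D} 10:75--80, 1984.

\bibitem{GLS88} M.~Gr\"otschel, L.~Lov\'asz, A.~Schrijver.
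\emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HLW06} E.~Hairer, C.~Lubich, G.~Wanner.
\emph{Geometric Numerical Integration}. Second edition, Springer, 2006.

\bibitem{HW96} E.~Hairer, G.~Wanner.
\emph{Solving Ordinary Differential Equations II}. Second edition, Springer, 1996.

\bibitem{HCFLM16} \`A.~Haro, M.~Canadell, J.-L.~Figueras, A.~Luque, J.-M.~Mondelo.
\emph{The Parameterization Method for Invariant Manifolds}. Springer, 2016.

\bibitem{Ina25} K.~Inayoshi, M.~\'Sroda, A.~Kauch, P.~Werner, H.~Shinaoka.
A causality-based divide-and-conquer algorithm for nonequilibrium Green's function
calculations with quantics tensor trains. arXiv:2509.15028, 2025.

\bibitem{KST18} A.~Kawamura, F.~Steinberg, H.~Thies.
Parameterized complexity for uniform operators on multidimensional analytic functions
and ODE solving. \emph{Proceedings of WoLLIC 2018}, Springer, 2018.

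\bibitem{Kho11} B.~N. Khoromskij.
$O(d\log N)$-quantics approximation of $N$-$d$ tensors in high-dimensional numerical
modeling. \emph{Constr. Approx.} 34:257--280, 2011.

\bibitem{Ko91} K.-I. Ko. \emph{Complexity Theory of Real Functions}. Birkh\"auser, 1991.

\bibitem{Lin23} M.~Lindsey.
Multiscale interpolative construction of quantized tensor trains.
arXiv:2311.12554, 2023.

\bibitem{Ose10} I.~V. Oseledets.
Approximation of $2^d\times2^d$ matrices using tensor decomposition.
\emph{SIAM J. Matrix Anal. Appl.} 31(4):2130--2145, 2010.

\bibitem{Ped25} R.~D. Peddinti, S.~Pisoni, N.~Rapaka, Y.~Addad, M.~K. Riahi, E.~Tiunov,
L.~Aolita. Quantum-inspired space-time PDE solver and dynamic mode decomposition.
arXiv:2510.21767, 2025.

\bibitem{Pou16} A.~Pouly.
Computational complexity of solving polynomial differential equations over unbounded
domains with non-rational coefficients. arXiv:1608.00135, 2016.

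\bibitem{PG16} A.~Pouly, D.~S. Gra\c{c}a.
Computational complexity of solving polynomial differential equations over unbounded
domains. \emph{Theoret. Comput. Sci.} 626:67--82, 2016. arXiv:1409.0451.

\bibitem{Rap26} N.~R. Rapaka, R.~Peddinti, E.~Tiunov, N.~J. Faraj, A.~N. Alkhooori,
L.~Aolita, Y.~Addad, M.~K. Riahi.
A quantum-inspired multi-level tensor-train monolithic space-time method for nonlinear
PDEs. arXiv:2602.07945, 2026.

\end{thebibliography}

\end{document}
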